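\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\git}{/\!/}

\begin{document}

\title[Schwartz homology and archimedean Shalika germs]{Hausdorffness of Schwartz homology and an archimedean analog of Shalika germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
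Aizenbud, Gourevitch, Kr\"otz and Liu conjectured that the Lie algebra homology of the Schwartz space of a real algebraic action is Hausdorff. We disprove this in general. We prove it, in all degrees, for reductive groups acting on smooth affine varieties with finitely many orbits in each fiber of the quotient map. This class contains all symmetric spaces. For the same class we show that the zeroth homology is locally finitely generated over the smooth functions on the quotient. This gives a finite germ expansion for orbital integrals on real symmetric spaces of any rank.
\end{abstract}

\maketitle \setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a reductive group $H$ act on a smooth affine variety $X$, both defined over $\R$. Let $\h$ be the complexified Lie algebra of $H$, let $H^+$ be the identity component of $H(\R)$, and let $\chi:H^+\to\C^\times$ be a continuous character. Write $\Sc(X)$ for the space of Schwartz functions on $X(\R)$.

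Following \cite{Kac}, we call $X$ \textbf{visible} if every fiber of $X(\C)\to (X\git H)(\C)$ is a finite union of orbits. If $(G,H)$ is a symmetric pair with $G$ connected reductive, then the actions of $H\times H$ on $G$, of $H$ on $G/H$ and of $H$ on $\g/\h$ are visible \cite{Ric,KR}. So are the representations attached to cyclic gradings \cite{Vin}.

\begin{theorem*}[I]
Let $X$ be visible and let $\cE$ be an algebraic $H$-equivariant vector bundle on $X$. Then $\HH_i(\h,\Sc(X,\cE)\otimes\chi)$ is Hausdorff for every $i$.
\end{theorem*}

In other words, the differentials of the Koszul complex have closed images. For example, a Schwartz function killed by all $H^+$-invariant tempered distributions is a finite sum of derivatives of Schwartz functions along $\h$.

The second theorem describes the zeroth homology. Choose generators $p_1,\dots,p_m$ of $\R[X]^H$ and put $\pi=(p_1,\dots,p_m):X(\R)\to\R^m$. Let $H^+$ act on $\Sc(X)$ by $(hf)(x)=\chi(h)f(h^{-1}x)$. For $a\in\R^m$ let $\cD_a$ be the space of tempered distributions $\xi$ that are invariant for this action and satisfy $p_j\xi=a_j\xi$ for all $j$.

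\begin{theorem*}[II]
Let $X$ be visible and $a\in\R^m$. Then $\cD_a$ has a finite basis $\xi_1,\dots,\xi_r$. Let $e_1,\dots,e_r\in\Sc(X)$ satisfy $\xi_i(e_j)=\delta_{ij}$. Then $a$ has a neighborhood $\Omega$ with the following property. For every $f\in\Sc(X)$ there are $\phi_i\in C_c^\infty(\R^m)$ and $g\in\h\Sc(X)$ such that
$$f=\sum_{i=1}^r(\phi_i\circ\pi)\,e_i+g\quad\text{on }\pi^{-1}(\Omega),\qquad \phi_i(a)=\xi_i(f).$$
\end{theorem*}

Suppose that $x\in\pi^{-1}(\Omega)$ has a closed orbit and that $\chi$ is trivial on its stabilizer. Let $O_x\in\cD_{\pi(x)}$ be the corresponding orbital integral. Theorem II gives
\begin{equation}\label{germ}
O_x(f)=\sum_{i=1}^r\phi_i(\pi(x))\,\Gamma_i(x),\qquad \Gamma_i(x):=O_x(e_i).
\end{equation}
This is an analog of the $p$-adic germ expansions of Shalika \cite{Sha} and of Rader and Rallis \cite{RR}, with smooth coefficients in place of constant ones. Theorem II also shows that a smooth transfer which exists for a dense space of functions on $X$ exists for all compactly supported ones (Corollary \ref{Transfer}).

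Hausdorffness was conjectured in \cite{AGKL} for arbitrary real algebraic actions. In that generality it fails.

\begin{theorem*}[III]
There is an algebraic action of a $5$-dimensional unipotent group $H$ on $\R^4$, defined over $\mathbb Q$, such that $\HH_0(\h,\Sc(\R^4))$ is not Hausdorff.
\end{theorem*}

We do not know whether visibility can be dropped from Theorem I when $H$ is reductive and $X$ is smooth affine.

In \cite{AGKL} the conjecture is proven in degree zero for actions with finitely many orbits. For the adjoint action in degree zero see \cite{Bou09}. Archimedean orbital integrals have been described for the adjoint action \cite{Bou94} and studied on $G(\C)/G(\R)$ in \cite{Har}. Expansions of the form \eqref{germ} are known in rank one \cite{Ten,Sak}, and the rank two pair $(\mathfrak{gl}_4,\mathfrak{gl}_2\times\mathfrak{gl}_2)$ is studied in \cite{HJ}. To our knowledge, Theorems I and II are new for general symmetric spaces.

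Our method is the one by which Aizenbud and Gourevitch \cite{AG,AG09} extended the theorem of Jacquet and Rallis \cite{JR} to archimedean fields. One descends by Luna slices to the nilpotent cone of a linear representation, and there one uses the finiteness of the number of orbits together with homogeneity. In those papers, and in the recent work on complex symmetric pairs \cite{LXY,Ge}, the method is applied to distributions, which see only the Hausdorff quotient of $\HH_0$. We apply it to the test functions themselves. For compact $H(\R)$, Theorem II is a form of G.~Schwarz's theorem on smooth invariants \cite{Sch}. The splitting into a formal part and a flat part is borrowed from his proof.

\subsection*{Structure of the paper}
Section 2 collects facts on Schwartz functions, Luna slices and $D$-modules. It also shows that finitely many slices cover $X(\R)$. Sections 3, 4 and 5 contain the proofs of Theorems I, II and III. Section 5 can be read independently.

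\section{Preliminaries and notations}

\begin{itemize}
\item Varieties, algebraic groups and morphisms are defined over $\R$. Reductive groups may be disconnected.
\item Functions are complex valued. If $\pi$ is a map to $\R^m$ and $\phi$ is a function on $\R^m$, we write $\phi f$ for $(\phi\circ\pi)f$.
\item $\m_a$ is the ideal of polynomials on $\R^m$ that vanish at $a$, and $\m:=\m_0$.
\item We use the basic facts of semialgebraic geometry \cite{BCR} freely.
\end{itemize}

We often use two consequences of the open mapping theorem. A continuous linear map of Fr\'echet spaces with finite dimensional cokernel has closed image. Null sequences lift through continuous linear surjections of Fr\'echet spaces.

\subsection{Schwartz functions}

\begin{proposition}\label{Schwartz}
Let $Z$ be a Nash manifold.
\begin{enumerate}
\item[(i)] Let $U\subset Z$ be open and semialgebraic. Extension by zero identifies $\Sc(U)$ with the closed subspace of $\Sc(Z)$ of functions flat on $Z-U$. An element of $\Sc(U)$ stays bounded after applying a Nash differential operator and multiplying by a continuous semialgebraic function on $U$.
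\item[(ii)] Every finite open semialgebraic cover of $Z$ has a subordinate partition of unity by tempered smooth functions.
\item[(iii)] $\Sc(Z\times\R^d)=\Sc(Z)\hat\otimes\Sc(\R^d)$, and the functor $\hat\otimes\,\Sc(\R^d)$ preserves short exact sequences of Fr\'echet spaces.
\item[(iv)] Let $O\subset Z$ be a closed Nash submanifold with conormal bundle $CN$. Let $I_k\subset\Sc(Z)$ consist of the functions vanishing to order $k$ on $O$. Then
$$\Sc(Z)/\Sc(Z-O)=\varprojlim\Sc(Z)/I_k,\qquad I_k/I_{k+1}=\Sc(O,\operatorname{Sym}^kCN).$$
\end{enumerate}
\end{proposition}

See \cite{AG08} for (i) and (ii), \cite{AG10} for (iii), and \cite[Appendix B]{AG13} for (iv).

\begin{theorem}[Shapiro lemma, \cite{CS}]\label{Shapiro}
Let $S\subset H^+$ be a Nash subgroup, and let $K\subset H^+$ and $K_S\subset S$ be maximal compact subgroups. Let $W$ be a smooth Fr\'echet representation of $S$ of moderate growth, and let $\operatorname{ind}W$ be its Schwartz induction to $H^+$. Then, naturally in $W$,
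$$\HH_i(\h,K;\operatorname{ind}W)\cong\HH_i(\mathfrak s,K_S;W\otimes\delta),$$
where $\delta$ is the ratio of the modular characters of the two groups.
\end{theorem}

The Schwartz sections of an equivariant Nash bundle on $H^+\times_SZ$ form the representation induced from the Schwartz sections on $Z$. Induction commutes with tensoring by a finite dimensional representation $F$ of $H^+$. Since $H$ is reductive, every such $F$ has moderate growth.

\begin{corollary}\label{Orbit}
If $H^+$ acts transitively on a Nash manifold $O$ and $\cE$ is an equivariant Nash bundle, then all $\HH_i(\h,\Sc(O,\cE)\otimes F)$ are finite dimensional.
\end{corollary}

\begin{proof}
The $(\h,K)$-homology is finite dimensional by Theorem \ref{Shapiro}. Now use the Hochschild--Serre spectral sequence $\HH_p(\h,K;\,\cdot\,)\otimes\HH_q(\mathfrak k)\Rightarrow\HH_{p+q}(\h,\,\cdot\,)$.
\end{proof}

\begin{definition}
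A sequence $(f_k)$ in a Fr\'echet space is \textbf{rapid} if $2^{nk}f_k\to0$ for every $n$.
\end{definition}

For a rapid sequence a diagonal argument gives $n_k\to\infty$ with $2^{n_kk}f_k\to0$. Hence rapid sequences lift to rapid sequences through continuous linear surjections of Fr\'echet spaces.

\begin{lemma}\label{Cutoff}
Let $\pi:Z\to\R^m$ be a Nash map, let $\Omega\subset\R^m$ be open and semialgebraic, and put $U=\pi^{-1}(\Omega)$. There are $\theta_k\in C_c^\infty(\Omega)$, $k\geq0$, with $\theta_{k+1}\theta_k=\theta_k$, such that:
\begin{enumerate}
\item[(i)] for $f\in\Sc(U)$ the sequence $f-\theta_kf$ is rapid;
\item[(ii)] if $(f_k)$ is rapid in $\Sc(Z)$, then $(\theta_{k+1}f_k)$ is rapid in $\Sc(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\rho(a)=\min\big(\operatorname{dist}(a,\R^m-\Omega),(1+\|a\|)^{-1}\big)$ is semialgebraic and $1$-Lipschitz. Let $\theta_k$ be the indicator function of $\{\rho\geq2^{-k}\}$, mollified at radius $2^{-k-2}$. It is supported in $\{\rho\geq\frac34 2^{-k}\}$ and equals $1$ on $\{\rho\geq\frac54 2^{-k}\}$. Its derivatives of order $j$ are $O(2^{jk})$. This gives (ii). It also gives (i), because by Proposition \ref{Schwartz}(i) every Nash derivative of $f$ is $O((\rho\circ\pi)^n)$ for all $n$.
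\end{proof}

\subsection{Descendants}

An $H$-morphism $X'\to X$ of affine varieties is \textbf{strongly \'etale} if $X'\git H\to X\git H$ is \'etale and $X'=X\times_{X\git H}(X'\git H)$. A subset of $X(\R)$ is \textbf{saturated} if it is the preimage under $\pi$ of an open semialgebraic set.

\begin{theorem}\label{Luna}
Let $X$ be a smooth affine $H$-variety.
\begin{enumerate}
\item[(i)] The stabilizers of points with closed orbit are reductive and fall into finitely many $H(\C)$-conjugacy classes.
\item[(ii)] Let $x\in X(\R)$ have a closed orbit and stabilizer $L$. Let $S\ni x$ be a closed $L$-stable subscheme, smooth at $x$, such that $N:=T_xS$ is a complement to $T_x(Hx)$. Then there are $f\in\R[S]^L$ with $f(x)\neq0$ and an $L$-morphism $S_f\to N$ with $x\mapsto0$, such that both maps
$$X\longleftarrow H\times_LS_f\longrightarrow H\times_LN$$
are strongly \'etale.
\item[(iii)] The set $\pi(X(\R))$ is closed, and every nonempty fiber of $\pi$ contains a point with closed orbit.
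\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Luna's slice theorem \cite{Lun}; to make $f$ real, replace it by $f\bar f$. For (iii) see \cite{Bir,RS}.

\begin{definition}
We call the diagram in (ii) a \textbf{chart} at $x$, and the pair $(L,N)$ a \textbf{descendant} of $X$. We write $N=Q\oplus N^L$ as representations of $L$. The \textbf{size} of $L$ is the pair $(\dim L,\#\pi_0(L(\C)))$, ordered lexicographically. The size of $X$ is the largest size of such an $L$.
\end{definition}

\begin{lemma}\label{Smaller}
Let $(L,N)$ be a descendant of a visible $X$. Then $N$ and $Q$ are visible. If $p\in\R[Q]^L$ is homogeneous of positive degree, then the open subvarieties $\{p\neq0\}$ of $Q$ and of $H\times_LQ$ are visible, and all their stabilizers have smaller size than $L$.
\end{lemma}

\begin{proof}
A chart identifies the fibers of $H\times_LN$ over a neighborhood of the origin of $N\git L$ with fibers of $X$. Dilations move any fiber into this neighborhood. This proves visibility. Since $Q^L=0$, the stabilizer of a nonzero vector of $Q(\C)$ is a proper subgroup of $L(\C)$.
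\end{proof}

To work with Schwartz functions we need finitely many charts. This does not follow from Zariski compactness alone, since a real point in the image of a chart need not have a real preimage.

\begin{proposition}\label{Cover}
$X(\R)$ is a finite union of saturated sets, each of which is $H(\R)$-equivariantly Nash isomorphic to a saturated subset of $(H\times_LN)(\R)$ for some descendant $(L,N)$.
\end{proposition}

The proof uses the following lemma.

\begin{lemma}\label{Injective}
Let $A\subset\R^k$ be semialgebraic and let $u:A\to\R^l$ be continuous, semialgebraic and locally injective. Then $A$ has a finite cover by open semialgebraic subsets on which $u$ is injective.
\end{lemma}

\begin{proof}
The fibers of $u$ are finite. By cell decomposition, $A$ is a finite union of images of continuous semialgebraic sections $s:C\to A$ over cells $C\subset\R^l$. Extend $s$ to a continuous semialgebraic map $\tilde s:W\to\R^k$ on an open semialgebraic neighborhood $W$ of $C$. Let $A_s$ be the set of $y\in u^{-1}(W)$ that are strictly closer to $\tilde s(u(y))$ than any other point of the fiber through $y$. Then $u$ is injective on $A_s$.

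Let $y$ tend to $y_0\in s(C)$. Then $\tilde s(u(y))$ tends to $y_0$, and so does any point of the fiber that is at least as close to it as $y$. Local injectivity at $y_0$ shows that eventually $y\in A_s$. So the interiors of the sets $A_s$ cover $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Cover}]
We first show that the real points of finitely many charts cover $X(\R)$. The image of the real points of a chart is a union of fibers of $\pi$. So it suffices to cover one point in each nonempty fiber.

The real subgroups conjugate over $\C$ to a given $L$ are the real points of $H/N_H(L)$, and these form finitely many $H(\R)$-orbits. By Theorem \ref{Luna}(i),(iii) and semialgebraic choice, it therefore suffices to cover a semialgebraic set $T\subset X(\R)$ with the following properties: $\pi$ is injective on $T$, and all points of $T$ have closed orbits and the same stabilizer $L$.

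We use induction on $\dim T$, and may assume that the Zariski closure $\overline T$ is irreducible. We have $\dim\overline T=\dim T=\dim\pi(T)$. Hence there is $x\in T$ such that $\overline T$ is smooth at $x$ and $d\pi$ is injective on $T_x\overline T$. Put $\mathfrak o=T_x(Hx)$. Then $T_x\overline T\cap\mathfrak o=0$, so taking differentials at $x$ maps the ideal of $\overline T$ onto $\mathfrak o^*$.

This map is $L$-equivariant, since $L$ fixes $\overline T$ pointwise. An equivariant splitting defines an $L$-morphism $\sigma:X\to\mathfrak o$ that vanishes on $\overline T$ and satisfies $d_x\sigma|_{\mathfrak o}=\mathrm{id}$. Apply Theorem \ref{Luna}(ii) to $S=\sigma^{-1}(0)$. The resulting chart covers $T\cap\{f\neq0\}$, and the rest of $T$ has smaller dimension. This completes the induction.

For each of these charts, the maps from $(S_f\git L)(\R)$ to $(X\git H)(\R)$ and to $(N\git L)(\R)$ are semialgebraic local homeomorphisms. By Lemma \ref{Injective}, their source has a finite open semialgebraic cover on whose members both are injective. Over each member, the two maps of the chart are Nash isomorphisms onto saturated sets.
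\end{proof}

\subsection{Regular holonomic systems}

Let $V$ be a real vector space and $D$ the Weyl algebra of $V_\C$. Regularity of $D$-modules is meant in the algebraic sense, which includes regularity at infinity.

\begin{theorem}\label{Dmod}
\begin{enumerate}
\item[(i)] A holonomic $D$-module has a finite dimensional space of solutions in the tempered distributions on $V$.
\item[(ii)] Subquotients, direct images and inverse images of regular holonomic modules are regular holonomic. A holonomic module is regular if its derived inverse images to all smooth curves are regular.
\end{enumerate}
\end{theorem}

Part (i) is due to Bernstein and Kashiwara; see \cite{AGM}. For (ii) see \cite[\S6.1]{HTT}. The next proposition is a case of a theorem in \cite{Hot}.

\begin{proposition}\label{Regular}
Let $V$ be a visible representation of $H$ and $a\in\R^m$. Then $\cD_a$ is finite dimensional, and $D\xi$ is regular holonomic for every $\xi\in\cD_a$.
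\end{proposition}

\begin{proof}
For a suitable character $\lambda$ of $\h$, the space $\cD_a$ is the solution space of
$$\mathcal M=D\Big/\Big(D\m_a+\sum_{Y\in\h}D(Y-\lambda(Y))\Big).$$
The characteristic variety of $\mathcal M$ lies in the union of the conormal bundles of the finitely many complex orbits over $a$. So $\mathcal M$ is holonomic.

Let $H^0$ be the identity component of $H_\C$. The inverse image of $\mathcal M$ under the action map $H^0\times V_\C\to V_\C$ is $\mathcal O_\lambda\boxtimes\mathcal M$, where $\mathcal O_\lambda$ is the rank one connection defined by $\lambda$. This connection comes from a logarithmic connection on the torus $H^0/[H^0,H^0]$, so it is regular. Hence the derived inverse image of $\mathcal M$ under every orbit map is regular.

An irreducible curve generically either misses the support of $\mathcal M$ or lies in one orbit. In the second case a finite cover of an open part of it lifts to $H^0$. So $\mathcal M$ is regular, and both claims follow from Theorem \ref{Dmod}.
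\end{proof}

\section{Proof of theorem I}

Since $H$ is reductive and $X$ is affine, $\cE$ is an equivariant direct summand of a trivial bundle whose fiber is a representation of $H$. So it suffices to treat $\Sc(X)\otimes F$, where $F$ is a fixed finite dimensional representation of $H^+$.

For a Nash $H^+$-manifold $Z$ let $C(Z)=\Lambda^\bullet\h\otimes\Sc(Z)\otimes F$ be the Koszul complex. We say that $Z$ is \textbf{strict} if the homology of $C(Z)$ is Hausdorff. We first show that strictness is local on the quotient. Then we show that it survives adding a fiber with finitely many orbits. The theorem follows by descent.

\subsection{Localization on the quotient}

\begin{lemma}\label{Local}
Let $\pi:Z\to\R^m$ be an invariant Nash map.
\begin{enumerate}
\item[(i)] If $Z$ is strict and $\Omega$ is open and semialgebraic, then $U=\pi^{-1}(\Omega)$ is strict.
\item[(ii)] If $Z$ is a finite union of strict sets $U_j=\pi^{-1}(\Omega_j)$ with $\Omega_j$ open and semialgebraic, then $Z$ is strict.
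\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that the continuous map $\HH_i(C(U))\to\HH_i(C(Z))$ is injective. Let $c\in C_i(U)$ be a boundary in $C(Z)$. Take $\theta_k$ from Lemma \ref{Cutoff} and put $\theta_{-1}=0$. Multiplication by $\theta_k$ commutes with the differential $d$. So $c_k=(\theta_k-\theta_{k-1})c$ is a rapid sequence of boundaries with sum $c$.

The boundaries of $C(Z)$ form a Fr\'echet space. Hence $c_k=db_k$ with $(b_k)$ rapid in $C_{i+1}(Z)$. The series $b=\sum\theta_{k+1}b_k$ converges in $C_{i+1}(U)$, and $db=\sum\theta_{k+1}c_k=c$.

(ii) Pull back a tempered partition of unity from $\bigcup\Omega_j$. It exhibits $C(Z)$ as a topological direct summand of the complex $\bigoplus C(U_j)$.
\end{proof}

\subsection{Jets along finitely many orbits}

We call a topological vector space \textbf{profinite} if it is isomorphic to $\C^I$ with $I$ at most countable. Such a space is the full algebraic dual of its continuous dual. A continuous linear map of profinite spaces is therefore the transpose of a linear map. It has closed image, and its kernel and cokernel are profinite.

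\begin{lemma}\label{Extension}
Let $0\to C'\to C\to C''\to0$ be an exact sequence of complexes of Fr\'echet spaces. If $C'$ and $C''$ have profinite homology, then so does $C$.
\end{lemma}

\begin{proof}
The connecting maps are continuous. So the cokernel $P$ of $\HH_{i+1}(C'')\to\HH_i(C')$ is profinite. Let $K\subset C_i$ be the closed subspace of cycles whose class in $\HH_i(C'')$ is zero.

The map $(c',b)\mapsto c'+db$ from $\ker(d|_{C_i'})\oplus C_{i+1}$ to $K$ is onto, hence open. The class of $c'$ in $P$ depends only on $c'+db$. This defines a continuous map $K\to P$ with kernel $dC_{i+1}$. So $\HH_i(C)$ is a Fr\'echet space. It is an extension of a profinite space by $P$, and the extension splits by the Hahn--Banach theorem.
\end{proof}

\begin{proposition}\label{Jets}\footnote{The filtration by orbits and by order of vanishing is the one used in \cite{AGKL} and \cite{CS}.}
Let $Y\subset Z$ be a closed union of finitely many $H^+$-orbits. Then $C(Z)/C(Z-Y)$ has profinite homology.
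\end{proposition}

\begin{proof}
An orbit $O\subset Y$ of minimal dimension is closed. There is an exact sequence
$$0\to C(Z-O)/C(Z-Y)\to C(Z)/C(Z-Y)\to C(Z)/C(Z-O)\to0.$$
By Lemma \ref{Extension} and induction on the number of orbits, we may assume that $Y=O$.

By Proposition \ref{Schwartz}(iv) and Corollary \ref{Orbit}, our complex is then the limit of a surjective tower of Fr\'echet complexes $C^{(k)}$ with finite dimensional, hence Hausdorff, homology. The Mittag-Leffler condition holds for these homology groups. So the continuous map from the $i$-th homology of the limit to the profinite space $\varprojlim\HH_i(C^{(k)})$ is bijective. Its source is therefore Hausdorff, and the map is an isomorphism by the open mapping theorem.
\end{proof}

\begin{corollary}\label{AddFiber}
Let $\pi:Z\to\R^m$ be an invariant Nash map such that $\pi^{-1}(0)$ has finitely many $H^+$-orbits. If $U=Z-\pi^{-1}(0)$ is strict, then so is $Z$.
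\end{corollary}

\begin{proof}
Let $c\in C_i(Z)$ be a limit of boundaries. By Proposition \ref{Jets}, its image in $C(Z)/C(U)$ is a boundary. After subtracting a boundary we may assume that $c\in C_i(U)$. Take $\theta_k$ for $\Omega=\R^m-\{0\}$. Each $\theta_kc$ is a limit of boundaries of $C(U)$, and $\theta_kc\to c$. Since $U$ is strict, $c$ is a boundary.
\end{proof}

\subsection{Every visible variety is strict}

We use induction on the size of $X$; a variety without real points is trivially strict. By Proposition \ref{Cover} and Lemma \ref{Local}, it suffices to treat $H\times_LN=(H\times_LQ)\times N^L$ for each descendant $(L,N)$. By Proposition \ref{Schwartz}(iii) it suffices to treat $H\times_LQ$.

Choose homogeneous generators $p_j$ of $\R[Q]^L$ of positive degrees. By Lemma \ref{Smaller} and the induction hypothesis, each set $\{p_j\neq0\}$ is strict. By Lemma \ref{Local}(ii), so is their union. The remaining fiber has finitely many complex orbits, hence finitely many $H^+$-orbits. Corollary \ref{AddFiber} finishes the proof. \qed

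\section{Proof of theorem II}

Put $M=M(X):=\Sc(X)/\h\Sc(X)$, where the action is twisted by $\chi$ as in the introduction. By Theorem I this is a Fr\'echet space. The tempered smooth functions on $\R^m$ act on it. In the first subsection we reduce Theorem II to a statement about the origin of a linear representation. In the second we prove that statement, using a key lemma which is established in the third.

\subsection{Reduction to the nilpotent cone}

\begin{definition}
Elements $e_1,\dots,e_r$ \textbf{generate $M$ near $a$} if there is $\psi\in C_c^\infty(\R^m)$ with $\psi(a)\neq0$ and $\psi M\subset\sum C_c^\infty(\R^m)e_i$. If such elements exist, we say that $X$ is \textbf{finite at $a$}.
\end{definition}

The inclusion then holds for every smooth function compactly supported in $\{\psi\neq0\}$. In particular we may take $\psi=1$ near $a$.

\begin{lemma}\label{Nakayama}
Suppose that $X$ is finite at $a$. Then $M/\m_aM$ is finite dimensional with dual $\cD_a$, and any elements that span it generate $M$ near $a$.
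\end{lemma}

\begin{proof}
Let the column $e=(e_i)$ generate near $a$, with $\psi(a)=1$. By Hadamard's lemma, a test function $\phi$ acts on $M/\m_aM$ as the scalar $\phi(a)$. So the $e_i$ span this quotient. Hence $\m_aM$ is closed, and the dual of the quotient is $\cD_a$.

Let the column $e'$ span the quotient. Then $e=Ae'+\sum(p_j-a_j)f_j$ for a constant matrix $A$ and columns $f_j$. Multiplying by $\psi$ gives $(\psi-\Phi)e=\psi Ae'$, where $\Phi$ is a matrix of test functions with $\Phi(a)=0$. Multiply by the adjugate of $\psi-\Phi$. This shows that $e'$ generates near $a$, with the function $\psi\det(\psi-\Phi)$.
\end{proof}

So Theorem II is equivalent to the following statement. The formula $\phi_i(a)=\xi_i(f)$ follows by applying $\xi_i$.

\begin{theorem*}[II$'$]
A visible variety is finite at every point.
\end{theorem*}

We deduce it from the next proposition.

\begin{proposition}\label{Linear}
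Let $V$ be a visible representation, with generators $p_j$ homogeneous of degrees $d_j>0$. If $V$ is finite at every $a\neq0$, then it is finite at $0$.
\end{proposition}

\begin{proof}[Proof of Theorem II$'$]
We begin with three remarks.

(a) Finiteness at $a$ depends only on a saturated neighborhood $U=\pi^{-1}(\Omega)$ of the fiber. Indeed, $\psi\in C_c^\infty(\Omega)$ defines a map $M(X)\to M(U)$ whose compositions with extension by zero are multiplication by $\psi$. Further, an \'etale map of quotients is an isomorphism of real analytic germs at each real point. Near such a point, each set of generating invariants consists of analytic functions of the other. So finiteness is independent of the choice of the $p_j$, and it passes in both directions along strongly \'etale maps.

(b) If $Q$ is finite at $0$, then so is $Q\times\R^d$, with trivial action on $\R^d$. To see this, consider the Fr\'echet space of pairs $(\phi,f)\in\Sc(\R^m)^r\times\Sc(Q)$ with $\psi f=\sum\phi_ie_i$ in $M(Q)$. It maps onto $\Sc(Q)$. Tensor this surjection with $\Sc(\R^d)$. We find that every $f\in\Sc(Q\times\R^d)$ satisfies $\psi f=\sum\phi_ie_i$ in $M(Q\times\R^d)$, with $\phi_i\in\Sc(\R^{m+d})$. So the $e_i\otimes\beta$ generate near $0$, for any $\beta\in C_c^\infty(\R^d)$ with $\beta(0)\neq0$.

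(c) The variety $H\times_LN$ is a vector bundle over $H/L$. Its real points form finitely many components $H^+\times_{H_y^+}N_y(\R)$. Here $y\in(H/L)(\R)$, the group $H_y^+$ is its stabilizer in $H^+$, and the fiber $N_y$ with the group $H_y$ is a real form of $(L,N)$. The groups $H^+$ and $H_y^+$ are unimodular. By Theorem \ref{Shapiro} in degree zero, $M(H\times_LN)$ is a quotient of $\bigoplus_yM(N_y)$, compatibly with multiplication by functions of the invariants.

Now use induction on the size of $X$, for all groups and characters at once. If $a\notin\pi(X(\R))$, then $M$ vanishes near $a$ by Theorem \ref{Luna}(iii). Otherwise take a chart at a point over $a$, with descendant $(L,N)$. By (a), (b) and (c), it suffices to prove finiteness at $0$ for every real form of $(L,Q)$. By Lemma \ref{Smaller}, whose proof applies to each real form, the induction hypothesis holds for the sets $\{p_j\neq0\}$. By (a), this gives finiteness at all nonzero points. Proposition \ref{Linear} applies.
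\end{proof}

Before proving the proposition we record the application to transfer. Let $X'$ be another smooth affine variety with a reductive group action and an invariant polynomial map to the same $\R^m$. By a \emph{matching condition} we mean any family of linear relations, each involving finitely many orbital integrals of $f\in\Sc(X)$ and $f'\in\Sc(X')$ over a single point of $\R^m$. We call $f$ \emph{transferable} if it matches some $f'$.

\begin{corollary}\label{Transfer}
Let $X$ be visible. If the transferable functions are dense in $\Sc(X)$, then every $f\in C_c^\infty(X(\R))$ is transferable.
\end{corollary}

\begin{proof}
The transferable functions form a $C_c^\infty(\R^m)$-module containing $\h\Sc(X)$. By density, the $e_i$ of Theorem II can be chosen in it, for every $a$. Now use a partition of unity on the compact set $\pi(\operatorname{supp}f)$.
\end{proof}

\subsection{Homogeneous generators}

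We prove Proposition \ref{Linear}. Let $\cN=\pi^{-1}(0)$. For $t>0$ put $t\cdot a=(t^{d_j}a_j)$ and $(\delta_tf)(x)=f(tx)$. Put $|a|=\sum|a_j|^{1/d_j}$, so that $|t\cdot a|=t|a|$. Let $E$ be the Euler vector field. Both $\delta_t$ and $E$ act on $M$. We write $O(t^\infty)$ for a quantity that is $O(t^n)$ on $0<t\leq1$ for every $n$.

\begin{lemma}[Key lemma]\label{Key}
Let $\xi\in\cD_a$. If $\xi(\delta_tf)=O(t^\infty)$ for every $f\in\Sc(V)$, then $\xi=0$.
\end{lemma}

Let $B=\{|a|<2\}$, and fix $\psi_1\in C_c^\infty(\R^m)$ equal to $1$ on $B$. Let $g\in\Sc(V-\cN)$. Each derivative of $g$ is $O(|\pi(x)|^n(1+\|x\|)^{-l})$ for all $n,l\geq 0$. For $t\leq1$ its value at $tx$ is therefore $O(t^{n-l}|\pi(x)|^n(1+\|x\|)^{-l})$. Thus
\begin{equation}\label{flat}
\psi_1\delta_tg=O(t^\infty)\quad\text{in }\Sc(V-\cN).
\end{equation}

\medskip
\emph{Step 1. The formal part.}
Let $M^\flat$ be the image of $\Sc(V-\cN)$ in $M$, and put $\hat M=M/M^\flat$. By Proposition \ref{Jets}, $\hat M$ is profinite. So it is the full dual of the space of invariant tempered distributions supported on $\cN$. Such a distribution has finite order, and is therefore killed by a power of $\m$. The subspaces $\m^k\hat M$ are closed, being images of maps of profinite spaces. It follows that
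$$\hat M=\varprojlim\hat M/\m^k\hat M,\qquad \hat M/\m\hat M=\cD_0^*.$$
By Proposition \ref{Regular}, all the spaces $\hat M/\m^k\hat M$ are finite dimensional.

Let $\Sigma$ be the spectrum of $E$ on $\hat M/\m\hat M$. Since $[E,p_j]=d_jp_j$, the spectrum on $\m^k\hat M/\m^{k+1}\hat M$ lies in $\Sigma+\Z_{\geq k}$. For large $k$ this set misses $\Sigma$. So the sum of the generalized eigenspaces of $E$ in $\hat M/\m^k\hat M$ with eigenvalues in $\Sigma$ stabilizes as $k$ grows. In the limit we get a finite dimensional $E$-stable subspace of $\hat M$ that maps onto $\hat M/\m\hat M$.

Lift a basis of this subspace to a column $e=(e_1,\dots,e_r)$ in $M$. Then $(E-\Lambda)e$ has entries in $M^\flat$, for some constant matrix $\Lambda$. The $e_i$ generate $\hat M$ over the formal power series. A test function acts on $\hat M$ through its Taylor series at $0$. So Borel's theorem gives
\begin{equation}\label{formal}
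M=\sum_iC_c^\infty(\R^m)e_i+M^\flat.
\end{equation}

\medskip
\emph{Step 2. Making the generators homogeneous.}
Represent $(E-\Lambda)e$ by $g\in\Sc(V-\cN)^r$. By \eqref{flat}, the integral
$$u=\int_0^1t^{-\Lambda}\,\psi_1\delta_tg\,\frac{dt}t$$
converges in $\Sc(V-\cN)^r$. On $\pi^{-1}(B)$ we have $(E-\Lambda)u=g$. Replace $e$ by $e-u$; this preserves \eqref{formal}.

Now $(E-\Lambda)e$ is represented by a function vanishing on $\pi^{-1}(B)$. The same is true of $\delta_t(E-\Lambda)e$ for $t\leq1$. So for $\phi\in C_c^\infty(B)$ the derivative of $t^{-\Lambda}\phi\,\delta_te$ in $t$ vanishes. Since $M$ is Hausdorff, we obtain
\begin{equation}\label{homog}
\phi\,\delta_te=t^\Lambda\phi\,e\qquad(\phi\in C_c^\infty(B),\ 0<t\leq1).
\end{equation}

\medskip
\emph{Step 3. The $e_i$ generate near every $a\in B-\{0\}$.}
By the hypothesis and Lemma \ref{Nakayama}, it suffices to show that any $\xi\in\cD_a$ which kills all the $e_i$ is zero. By \eqref{homog}, such a $\xi$ kills $\delta_te_i$ for $t\leq1$. Write $f\in\Sc(V)$ as $\sum\phi_ie_i+g$ according to \eqref{formal}. Then by \eqref{flat},
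$$\xi(\delta_tf)=\sum_i\phi_i(t\cdot a)\,\xi(\delta_te_i)+\xi(\psi_1\delta_tg)=O(t^\infty).$$
The key lemma gives $\xi=0$.

\medskip
\emph{Step 4. The flat part.}
Choose $\psi_0\in C_c^\infty(\{|a|<1\})$ equal to $1$ near $0$. Put $\psi(a)=\psi_0(a)-\psi_0(2\cdot a)$. Then $\psi$ has compact support in $B-\{0\}$, and
$$\sum_{k\geq0}\psi(2^k\cdot a)=\psi_0(a)\qquad(a\neq0).$$

Let $\mathcal R$ be the Fr\'echet space of rows of $r$ smooth functions supported in $\{|a|\leq\frac32\}$. By Step 3 and a partition of unity, $\psi M\subset\mathcal Re$. So the Fr\'echet space
$$\{(\phi,f)\in\mathcal R\times M:\ \psi f=\phi e\}$$
maps onto $M$.

Let $g\in\Sc(V-\cN)$. By \eqref{flat}, the sequence $\psi_1\delta_{2^{-k}}g$ is rapid. Lift it through this surjection. We get a rapid sequence $\phi_k\in\mathcal R$ such that, by \eqref{homog},
$$\psi\,\delta_{2^{-k}}g=\phi_ke=\phi_k2^{k\Lambda}\delta_{2^{-k}}e\quad\text{in }M.$$
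Applying $\delta_{2^k}$ gives
$$\psi(2^k\cdot\ )\,g=\phi_k(2^k\cdot\ )\,2^{k\Lambda}e.$$
Dilation by $2^k$ and multiplication by $2^{k\Lambda}$ increase each seminorm at most by a fixed power of $2^k$. So the left hand sides sum in $\Sc(V)$ to $\psi_0g$, and the rows $\phi_k(2^k\cdot\ )2^{k\Lambda}$ are summable in $\mathcal R$. Hence $\psi_0M^\flat\subset\mathcal Re$. Together with \eqref{formal}, this proves Proposition \ref{Linear}. \qed

\subsection{Proof of the key lemma}

Choose coordinates $x_i$ on $V$ and put $q=\sum x_i^2$. For a tempered distribution $\zeta$ on $V$ define a tempered distribution on the line, with coordinate $s$, by $(q_*\zeta)(\phi)=\zeta(\phi\circ q)$. It is supported in $s\geq0$.

Let $P$ be a homogeneous polynomial and put $\nu=q_*(P\xi)$. It suffices to show that $\nu=0$ for all $P$. Indeed, $\xi$ then kills all the functions $Pe^{-q}$, and these span a dense subspace of $\Sc(V)$. The hypothesis gives, for every $\phi\in C_c^\infty(\R)$,
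\begin{equation}\label{radial}
\nu\big(\phi(t^2\,\cdot)\big)=t^{-\deg P}\,\xi\big(\delta_t(P\cdot\phi\circ q)\big)=O(t^\infty).
\end{equation}

By Proposition \ref{Regular} and Theorem \ref{Dmod}(ii), the zeroth direct image of $D\xi$ under $q$ is a regular holonomic module on the affine line. Explicitly, it is
$$D\xi[\partial_s]\Big/\sum_i(\partial_{x_i}-2x_i\partial_s)\,D\xi[\partial_s],\qquad s\cdot(\zeta\partial_s^k)=q\zeta\,\partial_s^k-k\zeta\,\partial_s^{k-1}.$$
We have $q_*(\partial_{x_i}\zeta)=\partial_sq_*(2x_i\zeta)$ and $q_*(q\zeta)=s\,q_*\zeta$. So $\zeta\partial_s^k\mapsto\partial_s^kq_*\zeta$ is a homomorphism from this module to the distributions on the line. Its image contains $\nu$.

Hence $\nu$ satisfies a nonzero differential equation with polynomial coefficients and a regular singularity at infinity. For large $s$ it is therefore given by a convergent expansion
$$\nu(s)=\sum_\mu s^\mu R_\mu(\log s).$$
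Here the $R_\mu$ are polynomials, and $\mu$ runs over finitely many progressions $\mu_0-\Z_{\geq0}$.

For $\phi\in C_c^\infty(0,\infty)$, the left hand side of \eqref{radial} thus has the asymptotic expansion
$$\sum_\mu t^{-2\mu-2}\int\phi(s)\,s^\mu R_\mu(\log s-2\log t)\,ds\qquad(t\to0).$$
By \eqref{radial} and the uniqueness of such expansions, every term vanishes. If $R_\mu\neq0$, then the coefficient of the top power of $\log t$ in its term is a nonzero multiple of $\int\phi(s)s^\mu ds$. This is nonzero for a suitable $\phi$. Hence all $R_\mu$ vanish, and $\nu$ has compact support.

Finally take $\phi(s)=s^k$ near $0$. For small $t$, equation \eqref{radial} reads $t^{2k}\nu(s^k)=O(t^\infty)$. So all moments of the compactly supported distribution $\nu$ vanish, and $\nu=0$. \qed

\section{Proof of theorem III}

We construct an action with a plane of fixed points. On first order jets along this plane, the Koszul differential is a complex vector field whose image is not closed.

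\subsection{The action}

Write points of $\R^4$ as $(u,x,y)\in\C\times\R^2$, and put
$$A=\partial_x+i(x^2-1)\partial_y.$$
Then $[A,\bar A]=-4ix\partial_y$. So the vector fields
$$uA,\qquad \bar u\bar A,\qquad |u|^2x\,\partial_y,\qquad u|u|^2\partial_y,\qquad \bar u|u|^2\partial_y$$
span a nilpotent Lie algebra $\h$. Their real and imaginary parts span a rational form of it. Every element of $\h$ kills $u$ and $\bar u$, sends $x$ into $\C[u,\bar u]$, and sends $y$ into $\C[u,\bar u,x]$. Hence $\h$ exponentiates to an algebraic action of a $5$-dimensional unipotent group, defined over $\mathbb Q$.

Fix $\beta\in C_c^\infty(\C)$ with $\beta(0)=1$. Define a continuous map $\iota:\Sc(\R^2)\to\Sc(\R^4)$ by $\iota(f)=u\beta(u)f(x,y)$. We claim that
$$\iota^{-1}\big(\h\Sc(\R^4)\big)=A\Sc(\R^2).$$
One inclusion follows from $\iota(Ag)=uA(\beta g)$. For the other, write $\iota(f)=uAg_1+\bar u\bar Ag_2+\cdots$. Apply the Wirtinger derivative $\partial_u$ and set $u=0$. All terms except the first are divisible by $\bar u$ and disappear. We get $f=A(g_1|_{u=0})$.

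So Theorem III follows from the next lemma.

\begin{lemma}\footnote{The approximate solutions in the proof are of the kind used by H\"ormander \cite{Hor} to prove non-solvability.}
The subspace $A\Sc(\R^2)$ is not closed in $\Sc(\R^2)$.
\end{lemma}

\begin{proof}
After Fourier transform in $y$, the operator becomes $\partial_x-\eta b'(x)$, where $b(x)=x^3/3-x-2/3$. Its solutions are $c(\eta)e^{\eta b(x)}$. For no $\eta$ does $e^{\eta b(x)}$ decay at both ends of the line, so $A$ is injective on $\Sc(\R^2)$. If its image were closed, then $Ag_k\to0$ would imply $g_k\to0$.

We have $b(-1)=0$, and $b<0$ elsewhere on $[-2,0]$. Choose $\gamma\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
$$g_k(x,\eta)=\gamma(x+1)\,\gamma(\eta-k)\,e^{\eta b(x)}.$$
Then $Ag_k=\gamma'(x+1)\gamma(\eta-k)e^{\eta b(x)}$. On the support of this function we have $|\eta-k|\leq1$ and $b\leq-\varepsilon$, for some $\varepsilon>0$ independent of $k$. So $Ag_k\to0$ in $\Sc(\R^2)$. But $g_k(-1,k)=1$ for all $k$.
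\end{proof}

\end{document}
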